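\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\alph{subsection}}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\usub}{\underline{u}}
\newcommand{\Usub}{\underline{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}

\title[Starshaped locally convex hypersurfaces]
{A short existence proof for starshaped locally convex hypersurfaces
with prescribed curvature and boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of C.~Su states that a strictly locally convex radial graph in
$\mathbb{R}^{n+1}$ with prescribed curvature and boundary exists whenever
there is a subsolution of the same kind. We give a short proof. The
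curvature estimates come from two identities for the Jacobi operator, and
the boundary estimate reduces to one lemma about vector fields. The
solution is obtained by monotone iteration, without degree theory.
\end{abstract}

\maketitle

\section{Introduction}

The Plateau problem for a curvature function $f$ asks for a hypersurface
$\Sigma\subset\mathbb{R}^{n+1}$ that spans a given closed submanifold
$\Gamma$ of codimension two, and whose principal curvatures
$\kappa=(\kappa_1,\dots,\kappa_n)$ are related to the position vector $X$ by
\begin{equation}\label{eq:problem}
f(\kappa)=\psi(X)\ \text{ on }\Sigma,\qquad \partial\Sigma=\Gamma .
\end{equation}
We consider strictly locally convex hypersurfaces, those with all
$\kappa_i>0$. Not every $\Gamma$ bounds one \cite{Ro}, so it is customary to
assume that a subsolution is given. Building on Caffarelli, Nirenberg and
Spruck \cite{CNS1}, Guan and Spruck \cite{GS93} found radial graphs of
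constant Gauss curvature under this assumption. Hypersurfaces that need not
be graphs were treated in \cite{GS02,TW,GS04,Sm}. Su \cite{Su} solved
\eqref{eq:problem} for radial graphs with general $f$ and $\psi$. Sui
\cite{Sui} extended Su's method to space forms and to subsolutions that are
not strict. Our purpose is to give a simpler proof of Su's theorem.

Let $\Omega\subset\mathbb{S}^n$ be a smooth domain, whose boundary may be
disconnected. Let $\psi$ be smooth and positive on the cone
$\Lambda=\{rx: r>0,\ x\in\bar\Omega\}$, and let
$\Gamma=\{\phi(x)x:x\in\partial\Omega\}$ with $\phi$ smooth and positive. We
look for $\Sigma$ in the form $\{\rho(x)x:x\in\bar\Omega\}$, with curvatures
taken with respect to the inward normal. The function $f$ is smooth,
symmetric and positive on
$\Gamma_n^+=\{\lambda\in\mathbb{R}^n:\text{all }\lambda_i>0\}$ and continuous
on the closure. It satisfies
\begin{gather}
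f_i:=\partial f/\partial\lambda_i>0,\qquad f\text{ is concave},\qquad
f=0\text{ on }\partial\Gamma_n^+,\label{eq:f1}\\
\sum f_i\lambda_i\ge\sigma_0(\psi_0,\psi_1)>0\quad\text{whenever }
0<\psi_0\le f(\lambda)\le\psi_1,\label{eq:f2}\\
\lim_{R\to\infty}f(\lambda_1,\dots,\lambda_{n-1},\lambda_n+R)=\infty
\quad\text{locally uniformly in }\Gamma_n^+ .\label{eq:f3}
\end{gather}
As in \cite{GS93,Su} we assume that
\begin{equation}\label{eq:hemi}
\Omega\text{ contains no hemisphere.}
\end{equation}
Hemispheres are open here, as the height bound in those papers requires, so
\eqref{eq:hemi} means that the distance $d$ to $\partial\Omega$ satisfies
$\max_{\bar\Omega}d<\pi/2$. Finally, we assume that some smooth strictly
locally convex radial graph $\bar\rho(x)x$ over $\bar\Omega$, with principal
curvatures $\bar\kappa$, satisfies
\begin{equation}\label{eq:sub}
f(\bar\kappa)\ge\psi(\bar\rho(x)x)\ \text{ in }\Omega,\qquad
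\bar\rho=\phi\ \text{ on }\partial\Omega .
\end{equation}

\begin{mainthm}
Assume \eqref{eq:f1}--\eqref{eq:sub}. Then \eqref{eq:problem} is solved by a
strictly locally convex radial graph $\rho(x)x$ with
$\rho\in C^\infty(\bar\Omega)$, and
\[
c<\rho\le\bar\rho,\qquad C^{-1}<\kappa_i<C,
\]
where $c,C>0$ depend only on $\Omega$, $f$, $\psi$ and $\bar\rho$. If the
inequality in \eqref{eq:sub} is strict in $\Omega$, then $\rho<\bar\rho$ in
$\Omega$.
\end{mainthm}

The strict case is the Main Theorem of \cite{Su}, where it is applied to
domains on the boundary of a convex body. The non-strict case is due to Sui
\cite{Sui}. Our argument also shows that \eqref{eq:f2} can be omitted
(Remark~\ref{rem:drop}).

The proofs in \cite{Su,Sui} write the equation in two different unknowns.
They linearize the first form in a frame on the sphere to get the boundary
estimates, and they make a separate computation on $\Sigma$ for the global
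estimate. They then apply the continuity method and the degree theory of
\cite{Li} to the second form. We simplify this in three ways.
\begin{enumerate}
\item All curvature estimates use one operator, the Jacobi operator $J$ of
$\Sigma$, through the two identities of Lemma~\ref{lem:J}. The coefficients
of the linearized equation are never computed. The global estimate takes a
few lines and involves only the mean curvature.
\item The boundary estimate reduces to one statement about vector fields,
Lemma~\ref{lem:key}. Applying it to two explicit fields gives the mixed and
the double normal estimates, with no boundary frames or localization at a
point.
\item The global estimate grows only like $|D^2\psi|^{1/2}$. Hence a
monotone iteration converges, which removes both the degree theory and the
second form of the equation.
\end{enumerate}

Several ingredients are borrowed. The $C^1$ bound is that of \cite{GS93}.
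The barrier in Lemma~\ref{lem:barrier} is a version of Guan's
\cite{Gu,GS04}. The idea of minimizing a tangential quantity over the
boundary is Trudinger's \cite{Tr}, and is used in \cite{GS04,Su}. Working on
$\Sigma$ itself with geometric test functions, such as normal components of
vector fields, is in the spirit of Smith \cite{Sm}. Dividing the curvature
by the support function goes back to \cite{CNS4}. Iteration from a
subsolution appears in \cite{GS93} for Gauss curvature, and in \cite{GSS} in
hyperbolic space, where the dependence of the estimates on the right-hand
side is also tracked. The use of dilations to get an invertible
linearization follows \cite{Su}. What we add is Lemma~\ref{lem:key} with the
fields to which it is applied, and the resulting arrangement of the proof.
Besides classical facts about hypersurfaces, symmetric functions and linear
elliptic equations, we quote only the Evans--Krylov estimate.

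Section~\ref{sec:prelim} sets up the equation and proves the two identities.
Section~\ref{sec:est} contains the a priori estimates, and
Section~\ref{sec:exist} the iteration.

\section{Preliminaries and the Jacobi operator}\label{sec:prelim}

We write $D$ for the Euclidean derivative, and $\nabla$ and $I$ for the
connection and metric of $\mathbb{S}^n$. Put $u=1/\rho$ and $x=X/|X|$, and
extend $u$ to $\Lambda$ by $U(X)=|X|u(x)$. Then
\begin{equation}\label{eq:U}
DU=ux+\nabla u,\qquad D^2U(e,e)=|X|^{-1}(\nabla^2u+uI)(e',e'),
\end{equation}
where $e'$ is the component of $e$ orthogonal to $x$. The radial graph is
$\Sigma=\{U=1\}$. With $w=|DU|=\sqrt{u^2+|\nabla u|^2}$, its outward unit
normal, support function and second fundamental form are
\begin{equation}\label{eq:geom}
\nu=\frac{DU}{w},\qquad \tau=\ip{X}{\nu}=\frac1w,\qquad
h=\ip{D_\cdot\,\nu}{\cdot}=\frac{D^2U}{w}\Big|_{T\Sigma}.
\end{equation}
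The eigenvalues of $h$ are the principal curvatures $\kappa=\kappa[u]$, and
we set $H=\sum\kappa_i$. Replacing $u$ by $su$ dilates $\Sigma$, so
$\kappa[su]=s\kappa[u]$ for constants $s>0$.

A positive function $u\in C^2(\bar\Omega)$ is \emph{admissible} if
$\nabla^2u+uI>0$ on $\bar\Omega$, that is, if $\Sigma$ is strictly locally
convex. Let $\usub=1/\bar\rho$, let $\Usub$ be its extension to $\Lambda$,
and let
\[
\cA=\{u\text{ admissible}:\ u\ge\usub\text{ in }\Omega,\
u=\usub\text{ on }\partial\Omega\}.
\]

On positive definite symmetric matrices, let $F$ be $f$ of the eigenvalues.
The function $F$ is smooth, increasing and concave, and its derivative at a
diagonal matrix is $F^{ij}=f_i\delta_{ij}$; see \cite{CNS3}. By \eqref{eq:U}
and \eqref{eq:geom}, the operator $f(\kappa[u])$ is therefore elliptic and
concave in $\nabla^2u$ on admissible functions. We write $\cT=\sum f_i$.

\begin{lem}\label{lem:f}
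Let $\lambda\in\Gamma_n^+$.
\begin{enumerate}
\item[(a)] $\sum f_i\lambda_i\le f(\lambda)$, and
$f(s\lambda)\le sf(\lambda)$ for $s\ge1$.
\item[(b)] For every $L$ there is $R>0$, independent of $\lambda$, such that
$\cT+R\min_if_i\ge L-f(\lambda)$.
\item[(c)] If $f(\lambda)\ge a>0$ and $\max\lambda_i\le b$, then
$\min\lambda_i\ge c(a,b)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Concavity gives $f(\mu)\le f(\lambda)+\sum f_i(\lambda)(\mu_i-\lambda_i)$.
For (a), let $\mu\to0$, and then take $\mu=s\lambda$. For (b), use
\eqref{eq:f3} to choose $R$ with $f(1,\dots,1,1+R)\ge L$. Then let $\mu$ have
the entry $1+R$ where $f_i$ is smallest, and $1$ elsewhere. Part (c) follows
by compactness, since $f=0$ on $\partial\Gamma_n^+$.
\end{proof}

Now suppose that $u$ is smooth and admissible, and that
$f(\kappa)=\Psi(X)$ on $\Sigma$ for a smooth ambient function $\Psi$. We
compute at a point of $\Sigma$ in an orthonormal basis $e_1,\dots,e_n$ of
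principal directions. Apart from $f_i$ and $\kappa_i$, subscripts denote
components and covariant derivatives on $\Sigma$, and $\Delta$ is the
Laplacian of $\Sigma$. The \emph{Jacobi operator} is
\[
Jv=\sum_if_i\,(v_{ii}+\kappa_i^2v).
\]

\begin{lem}\label{lem:J}
For every smooth ambient vector field $V$,
\begin{equation}\label{eq:JV}
\begin{split}
J\ip{V}{\nu}={}&\sum f_i\ip{D^2V(e_i,e_i)}{\nu}\\
&+\sum f_i\kappa_i\bigl(2\ip{D_{e_i}V}{e_i}-\ip{D_\nu V}{\nu}\bigr)
+\sum\Psi_k\ip{V}{e_k}.
\end{split}
\end{equation}
Moreover,
\begin{equation}\label{eq:JH}
JH=\sum f_i(\Delta h)_{ii}+|h|^2\sum f_i\kappa_i
\ \ge\ \Delta\Psi+|h|^2\sum f_i\kappa_i .
\end{equation}
\end{lem}

\begin{proof}
The formulas of Gauss, Weingarten and Codazzi give
\[
V_{ii}=D^2V(e_i,e_i)-\kappa_iD_\nu V,\qquad \nu_i=\kappa_ie_i,\qquad
\nu_{ii}+\kappa_i^2\nu=\sum_kh_{iik}e_k .
\]
Differentiating $F(h)=\Psi$ once gives $\sum_if_ih_{iik}=\Psi_k$, and
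\eqref{eq:JV} follows from the product rule. The equality in \eqref{eq:JH}
follows from Simons' identity
$(\Delta h)_{ii}=H_{ii}+H\kappa_i^2-|h|^2\kappa_i$; see
\cite[Lemma~2.1]{Hu}. Differentiating $F(h)=\Psi$ twice and using the
concavity of $F$ gives $\sum f_i(\Delta h)_{ii}\ge\Delta\Psi$.
\end{proof}

\section{A priori estimates}\label{sec:est}

Fix $\delta_0\in(0,1]$ so small that the inward normal geodesics of length
$\delta_0$ foliate the collar $\{d\le\delta_0\}$ of $\partial\Omega$ and $d$
is smooth there. The first order bounds use only convexity.

\begin{lem}\label{lem:C1}
There is $K=K(\Omega,\usub)$ such that $K^{-1}\le u\le w\le K$ for all
$u\in\cA$.
\end{lem}

\begin{proof}
The lower bound follows from $u\ge\usub$. Along any unit speed geodesic in
$\bar\Omega$ we have $u''+u>0$. Suppose that $u$ is largest at
$x_0\in\Omega$, and follow a shortest geodesic from $x_0$ to
$\partial\Omega$. Its length is at most $\max d<\pi/2$. The function
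$u'\cos s+u\sin s$ starts at $0$ and increases, so $u/\cos s$ increases.
Thus $u\le\max_{\partial\Omega}\usub/\cos(\max d)$.

On $\partial\Omega$ the tangential derivatives of $u$ are those of $\usub$.
Along an inward normal geodesic, $u\ge\usub$ and $u''\ge-\max u$, so
\[
\usub'(0)\le u'(0)\le(\delta_0^{-1}+\delta_0/2)\max u .
\]
This bounds $w$ on $\partial\Omega$. Finally,
$\nabla w^2=2(\nabla^2u+uI)\nabla u$, so at an interior maximum of $w$ we
have $\nabla u=0$ and $w=u$.
\end{proof}

Let $\Lambda_K=\Lambda\cap\{K^{-1}\le|X|\le K\}$. For the rest of this
section, $u\in\cA$ is a smooth solution of
\begin{equation}\label{eq:Psi}
f(\kappa[u])=\Psi(X),\qquad\text{where }\ B^{-1}\le\Psi\le B\ \text{ and }\
|D\Psi|\le B\ \text{ on }\Lambda_K .
\end{equation}
The letters $c$ and $C$ denote positive constants that depend only on
$\Omega$, $\usub$, $f$ and $B$. In particular, they do not depend on
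$D^2\Psi$.

We have $K^{-1}\le\tau\le K$. Also, each $f_i\kappa_i$ is positive and their
sum is at most $B$, by Lemma~\ref{lem:f}(a). So the second line of
\eqref{eq:JV} is bounded by $C(|V|+|DV|)$, and
\begin{equation}\label{eq:A}
|J\ip{V}{\nu}|\le C\|V\|_{C^2}(1+\cT).
\end{equation}
If $V=\Phi X$ for an ambient function $\Phi$, then
$D^2V(e_i,e_i)=D^2\Phi(e_i,e_i)X+2\Phi_ie_i$, and \eqref{eq:JV} gives
\begin{equation}\label{eq:B}
J(\tau\Phi)\le\tau\sum f_iD^2\Phi(e_i,e_i)+C(|\Phi|+|D\Phi|).
\end{equation}
In particular $J\tau\le C$. This yields the maximum principle that we shall
use:
\begin{equation}\label{eq:MP}
Jv\le Cv\quad\text{at a positive interior maximum of }v/\tau .
\end{equation}
Indeed, if $m>0$ is the maximum value, then $v-m\tau$ has the maximum $0$ at
that point, so $Jv\le mJ\tau\le Cv$.

\subsection{Curvature bound on the boundary}

Extend $d$ to $\Lambda$ as a constant along rays, and put
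$\Sigma_\delta=\Sigma\cap\{d\le\delta\}$. Since
$\ip{x}{\nu}=u/w\ge K^{-2}$, the projection $e\mapsto e'$ of $T\Sigma$ onto
$x^\perp$ is an isomorphism with $|e'|\ge K^{-2}|e|$. Hence, by \eqref{eq:U}
and the admissibility of $\usub$, there is $\beta=\beta(\Omega,\usub)>0$
such that
\begin{equation}\label{eq:beta}
D^2\Usub(e,e)\ge2\beta\ \text{ for unit }e\in T\Sigma,\qquad
\sum d_i^2\ge c\ \text{ on }\Sigma_{\delta_0}.
\end{equation}
Note also that $\Usub=\usub/u\le1$ on $\Sigma$, with equality on $\Gamma$.

\begin{lem}\label{lem:barrier}
There are $\epsilon,\delta>0$, depending only on $\Omega,\usub,f,B$, such
that
\[
\Phi=1-\Usub+\epsilon\Bigl(d-\frac{d^2}{2\delta}\Bigr)
\]
satisfies $J(\tau\Phi)\le-c(1+\cT)$ on $\Sigma_\delta$.
\end{lem}

\begin{proof}
Fix $\epsilon\le1$ with $\epsilon|D^2d|\le\beta$ on
$\Lambda_K\cap\{d\le\delta_0\}$, and let $\delta\le\delta_0$. On
$\Sigma_\delta$ we have $|\Phi|+|D\Phi|\le C$ independently of $\delta$, and
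\[
D^2\Phi(e_i,e_i)\le-\beta-\frac{\epsilon}{\delta}\,d_i^2 .
\]
By \eqref{eq:B} and \eqref{eq:beta},
\[
J(\tau\Phi)\le C_1-c_1\bigl(2\cT+\delta^{-1}\min f_i\bigr),
\]
with $c_1,C_1>0$ independent of $\delta$. By Lemma~\ref{lem:f}(b), we can fix
$\delta$ so small that $\cT+\delta^{-1}\min f_i\ge1+C_1/c_1$.
\end{proof}

Let $\eta$ be the unit vector field along $\Gamma$ that is tangent to
$\Sigma$, normal to $\Gamma$, and points into $\Sigma$.

\begin{lem}\label{lem:key}
Let $V$ be a smooth vector field on $\Lambda_K$ such that
$\ip{V}{\nu}\le0$ on $\Gamma$, with equality at $P\in\Gamma$. Then $V(P)$ is
tangent to $\Sigma$, and
\[
h(V,\eta)\le C\|V\|_{C^2}\quad\text{at }P .
\]
\end{lem}

\begin{proof}
We may assume $\|V\|_{C^2}=1$. Let $v=\ip{V}{\nu}-A\tau\Phi$ on
$\Sigma_\delta$. Since $\Phi\ge0$, we have $v\le1$. Since $\Phi=0$ on
$\Gamma$ and $\Phi\ge\epsilon\delta/2$ where $d=\delta$, we have $v\le0$ on
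$\partial\Sigma_\delta$ for large $A$. By \eqref{eq:A} and
Lemma~\ref{lem:barrier},
\[
Jv\ge(cA-C)(1+\cT).
\]
On the other hand, \eqref{eq:MP} gives $Jv\le C$ at any positive maximum of
$v/\tau$. So for a fixed large $A$ there is no such maximum, and $v\le0$ on
$\Sigma_\delta$. As $v(P)=0$, at $P$ we obtain
\[
0\ge D_\eta v=h(V,\eta)+\ip{D_\eta V}{\nu}-A\tau D_\eta\Phi
\ge h(V,\eta)-C.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:bdry}
$H\le C$ on $\Gamma$.
\end{prop}

\begin{proof}
Fix a smooth matrix function $\Pi$ on $\Lambda_K$ that equals the orthogonal
projection onto $T\Gamma$ at the points of $\Gamma$. For a constant unit
vector $e\in\mathbb{R}^{n+1}$, define the vector fields
\[
\xi=\Pi e,\qquad Z=-D_\xi\xi .
\]
Their $C^2$ norms are at most $C$, and $\xi(P)=e$ if $e\in T_P\Gamma$. On
$\Gamma$ we have $\ip{\xi}{\nu}=\ip{\xi}{D\Usub}=0$. Differentiating along
$\xi$ gives
\begin{equation}\label{eq:Z}
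\ip{Z}{\nu}=h(\xi,\xi),\qquad \ip{Z}{D\Usub}=D^2\Usub(\xi,\xi)
\qquad\text{on }\Gamma .
\end{equation}

\emph{Step 1.} The first identity in \eqref{eq:Z}, and Lemma~\ref{lem:key}
with $V=\pm\xi$, show that
\begin{equation}\label{eq:mixed}
h(e,e)\le C,\qquad|h(e,\eta)|\le C\qquad\text{for all unit }e\in T\Gamma .
\end{equation}

\emph{Step 2.} Let $m$ be the minimum of $h(e,e)/\tau$ over the unit tangent
vectors of $\Gamma$, and let it be attained at $e\in T_P\Gamma$. We claim
that $m\ge c$. We may assume $m\le\beta$. With this choice of $e$, put
\[
V=m|\xi|^2X-Z .
\]
On $\Gamma$ we have $\ip{V}{\nu}=m\tau|\xi|^2-h(\xi,\xi)\le0$, with equality
at $P$. Thus $V(P)=a\eta+V'$ with $V'\in T_P\Gamma$. By Lemma~\ref{lem:key}
and \eqref{eq:mixed},
\[
a\,h(\eta,\eta)=h(V,\eta)-h(V',\eta)\le C\quad\text{at }P.
\]
To bound $a$ from below, pair $V(P)$ with $D\Usub$. We have
$\ip{V'}{D\Usub}=0$ and $\ip{X}{D\Usub}=\Usub=1$, so \eqref{eq:Z} and
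\eqref{eq:beta} give
\[
a\,D_\eta\Usub=m-D^2\Usub(e,e)\le-\beta .
\]
Since $\Usub|_\Sigma$ is largest on $\Gamma$, we have
$-C\le D_\eta\Usub\le0$. Hence $a\ge c$, and so $h(\eta,\eta)\le C$ at $P$.
Together with \eqref{eq:mixed} this gives $H(P)\le C$. By
Lemma~\ref{lem:f}(c), all principal curvatures at $P$ are at least $c$,
which proves the claim.

\emph{Step 3.} At any point of $\Gamma$, Steps 1 and 2 and Cauchy's
inequality give
\[
h(y+t\eta,\,y+t\eta)\ge c|y|^2+\bigl(h(\eta,\eta)-C\bigr)t^2
\qquad(y\in T\Gamma,\ t\in\mathbb{R}).
\]
If $h(\eta,\eta)>C$, the monotonicity of $F$ yields
$f(c,\dots,c,h(\eta,\eta)-C)\le B$. By \eqref{eq:f3}, this bounds
$h(\eta,\eta)$, and hence $H$. (For $n=1$ only this step is needed.)
\end{proof}

\subsection{Global curvature bound}

\begin{thm}\label{thm:C2}
Every smooth solution $u\in\cA$ of \eqref{eq:Psi} satisfies
\begin{equation}\label{eq:C2}
\|u\|_{C^2(\bar\Omega)}+\max_\Sigma H\le
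C\Bigl(1+\sup_{\Lambda_K}|D^2\Psi|\Bigr)^{1/2}.
\end{equation}
Its principal curvatures lie between two positive constants that depend only
on $\Omega$, $\usub$, $f$, $B$ and an upper bound for $|D^2\Psi|$.
\end{thm}

\begin{proof}
Consider a point where $H/\tau$ is largest. If it lies on $\Gamma$, then
$H\le C$ there by Proposition~\ref{prop:bdry}. Otherwise $JH\le CH$ there,
by \eqref{eq:MP}. Since
\[
\Delta\Psi=\sum D^2\Psi(e_i,e_i)-HD_\nu\Psi\ge-n|D^2\Psi|-BH
\]
and $|h|^2\ge H^2/n$, it follows from \eqref{eq:JH} and \eqref{eq:f2} that
\[
\frac{\sigma_0}{n}H^2\le CH+n|D^2\Psi| .
\]
This proves the bound for $\max H$. By \eqref{eq:U}, \eqref{eq:geom} and
Lemma~\ref{lem:C1}, we have $\|u\|_{C^2}\le C(1+\max H)$. The last assertion
follows from Lemma~\ref{lem:f}(c).
\end{proof}

\section{Existence}\label{sec:exist}

We use the standard regularity theory for concave uniformly elliptic
equations in the following form. The first assertion is Schauder theory. The
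second is the Evans--Krylov estimate up to the boundary \cite{Ev,Kr}; see
also \cite[Chapter~17]{GT}. Stereographic projection reduces both to a
bounded Euclidean domain.

\begin{thm}\label{thm:EK}
Let $\Psi$ be smooth and positive on $\Lambda$, and let
$u\in C^{2,\gamma}(\bar\Omega)$, $\gamma>0$, be an admissible solution of
$f(\kappa[u])=\Psi(X)$ with $u=\usub$ on $\partial\Omega$. Then
$u\in C^\infty(\bar\Omega)$. If moreover $u\in\cA$, $\kappa_i\ge M^{-1}$ and
$\|u\|_{C^2}+\|\Psi\|_{C^2(\Lambda_K)}\le M$, then
$\|u\|_{C^{2,\alpha}(\bar\Omega)}\le M'$, where $\alpha\in(0,1)$ and $M'$
depend only on $M$, $\Omega$, $\usub$ and $f$.
\end{thm}

Fix $p>1$ so large that $p\psi+\ip{X}{D\psi}\ge0$ on $\Lambda_K$, and set
\[
Q[u]=u^{-p}f(\kappa[u]),\qquad\Theta[u]=u^{-p}\psi(x/u).
\]
Our problem is to solve $Q[u]=\Theta[u]$ in $\cA$, and \eqref{eq:sub} says
that $\Theta[\usub]\le Q[\usub]$. The choice of $p$ makes $z^{-p}\psi(x/z)$
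nonincreasing for $K^{-1}\le z\le K$. Therefore
\begin{equation}\label{eq:mono}
\Theta[\tilde u]\le\Theta[u]\qquad\text{if }u,\tilde u\in\cA\text{ and }
\tilde u\ge u .
\end{equation}

\begin{lem}\label{lem:comp}
Let $u$ and $\tilde u$ be admissible and equal on $\partial\Omega$. If
$Q[\tilde u]\le Q[u]$, then $\tilde u\ge u$.
\end{lem}

\begin{proof}
Otherwise $u/\tilde u$ has an interior maximum $s>1$, at which $s\tilde u$
touches $u$ from above. At that point, ellipticity and Lemma~\ref{lem:f}(a)
give
\[
f(\kappa[u])\le f(\kappa[s\tilde u])\le sf(\kappa[\tilde u]).
\]
Hence $Q[u]\le s^{1-p}Q[\tilde u]<Q[\tilde u]$, a contradiction.
\end{proof}

\begin{lem}\label{lem:solve}
If $g\in C^\infty(\bar\Omega)$ and $0<g\le Q[\usub]$, then $Q[u]=g$ has a
smooth solution $u\in\cA$.
\end{lem}

\begin{proof}
We apply the continuity method to
\[
Q[u]=g_t:=(1-t)Q[\usub]+tg,\qquad u=\usub\ \text{ on }\partial\Omega,
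\]
which is solved by $\usub$ at $t=0$. This is the equation
$f(\kappa[u])=g_t(x)|X|^{-p}$. Its admissible solutions belong to $\cA$ by
Lemma~\ref{lem:comp}. By Theorems~\ref{thm:C2} and \ref{thm:EK}, they are
bounded in $C^{2,\alpha}(\bar\Omega)$ and their curvatures have a positive
lower bound, uniformly in $t$. So the set of $t\in[0,1]$ for which a smooth
admissible solution exists is closed.

To see that it is open, let $\mathcal{L}$ be the linearization of $Q$ at a
solution $u$. By Lemma~\ref{lem:f}(a),
\[
\mathcal{L}u=\frac{d}{ds}\Big|_{s=1}Q[su]
=u^{-p}\Bigl(\sum f_i\kappa_i-pf\Bigr)<0 .
\]
Thus the elliptic operator $\zeta\mapsto\mathcal{L}(u\zeta)$ has a negative
zeroth order coefficient. It is therefore an isomorphism from
$\{\zeta\in C^{2,\alpha}(\bar\Omega):\zeta|_{\partial\Omega}=0\}$ onto
$C^\alpha(\bar\Omega)$ \cite[Theorem~6.14]{GT}, and the implicit function
theorem applies.
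\end{proof}

\begin{proof}[Proof of the Main Theorem]
Starting from $u_0=\usub$, we define smooth functions $u_k\in\cA$ by
\begin{equation}\label{eq:iter}
Q[u_{k+1}]=\Theta[u_k].
\end{equation}
Lemma~\ref{lem:solve} allows this, because
$0<\Theta[u_k]\le\Theta[\usub]\le Q[\usub]$ by \eqref{eq:mono}. We have
$u_1\ge u_0$. If $u_k\ge u_{k-1}$, then $Q[u_{k+1}]\le Q[u_k]$ by
\eqref{eq:mono}, so $u_{k+1}\ge u_k$ by Lemma~\ref{lem:comp}. Thus the
sequence is nondecreasing.

Equation \eqref{eq:iter} reads $f(\kappa[u_{k+1}])=\Psi_k(X)$, where
$\Psi_k(X)=\Theta[u_k](x)\,|X|^{-p}$. By Lemma~\ref{lem:C1}, the bounds in
\eqref{eq:Psi} hold for $\Psi_k$ with a constant $B$ independent of $k$.
Moreover $|D^2\Psi_k|\le C(1+M_k)$ on $\Lambda_K$, where
$M_k=\|u_k\|_{C^2(\bar\Omega)}$. Hence \eqref{eq:C2} gives
\begin{equation}\label{eq:rec}
M_{k+1}\le C(1+M_k)^{1/2}\le\tfrac12M_k+C'
\end{equation}
with constants independent of $k$. So the $M_k$ are bounded, and the
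$\Psi_k$ are bounded in $C^2(\Lambda_K)$. By Theorems~\ref{thm:C2} and
\ref{thm:EK}, the curvatures $\kappa_i[u_k]$ lie between two fixed positive
constants, and the $u_k$ are bounded in $C^{2,\alpha}(\bar\Omega)$.

Being monotone, the whole sequence converges in $C^2(\bar\Omega)$ to some
$u\in\cA\cap C^{2,\alpha}(\bar\Omega)$ with the same curvature bounds.
Passing to the limit in \eqref{eq:iter} gives $Q[u]=\Theta[u]$, that is,
$f(\kappa[u])=\psi(X)$. By Theorem~\ref{thm:EK}, $u$ is smooth. So
$\rho=1/u$ solves \eqref{eq:problem}, and $K^{-1}\le\rho\le\bar\rho$.

Finally, if $u=\usub$ at a point of $\Omega$, then $u$ touches $\usub$ from
above there, and
\[
f(\kappa[\usub])\le f(\kappa[u])=\psi(x/\usub)
\]
at that point. This cannot happen if the inequality in \eqref{eq:sub} is
strict in $\Omega$.
\end{proof}

\begin{rem}\label{rem:drop}
Condition \eqref{eq:f2} was used only in Theorem~\ref{thm:C2}, and it can be
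avoided there. Let $\Phi_0=1+K^2-|X|^2$. By \eqref{eq:B},
$J(\tau\Phi_0)\le C-2\tau\cT$. At an interior maximum of $H/(\tau\Phi_0)$,
\eqref{eq:JH} then gives
\[
-n|D^2\Psi|-BH\le JH\le\frac{H}{\tau\Phi_0}\,J(\tau\Phi_0)\le H(C-c\cT).
\]
Since $H\min f_i\le\sum f_i\kappa_i\le B$, Lemma~\ref{lem:f}(b) shows that
$\cT\to\infty$ uniformly as $H\to\infty$. So for every $\varepsilon>0$,
\eqref{eq:C2} holds with the right-hand side
$C_\varepsilon+\varepsilon\sup|D^2\Psi|$. For small $\varepsilon$ this still
yields $M_{k+1}\le\frac12M_k+C'$ in \eqref{eq:rec}, and the rest of the proof
is unchanged.
\end{rem}

\end{document}
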